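\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]

\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{A short proof of connectivity for the last two subconstituents
of a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cioab\u{a}, Koolen and Terwilliger showed that in a $Q$-polynomial
distance-regular graph of diameter $d\geq 3$, the vertices at distance
$d-1$ or $d$ from a given vertex induce a connected subgraph. Their proof
rests on the balanced set condition. We derive the theorem directly from
the definition of the $Q$-polynomial property, by quadratic interpolation
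and a dimension count.
\end{abstract}

\section{Introduction}

We begin with notation and some elementary facts, all of which can be found
in \cite[Chapters 2 and 4]{BCN} or \cite[Sections 2 and 3]{Tsurvey}.
Let $\Ga$ be a finite connected simple graph with vertex set $X$, distance
function $\partial$ and diameter $d$. For $\gamma\in X$ put
$\Ga_i(\gamma)=\{x\in X:\partial(\gamma,x)=i\}$. The subgraphs induced on
these sets are the \emph{subconstituents} with respect to $\gamma$.
We call $\Ga$ \emph{distance-regular} if there are numbers $c_i,a_i,b_i$
$(0\leq i\leq d)$ such that, for every $\gamma\in X$, each vertex of
$\Ga_i(\gamma)$ has $c_i$ neighbors in $\Ga_{i-1}(\gamma)$, $a_i$ in
$\Ga_i(\gamma)$ and $b_i$ in $\Ga_{i+1}(\gamma)$. In that case $b_i>0$
for $i<d$.

Suppose that $\Ga$ is distance-regular. Let $A_i$ be the $0/1$ matrix of the
relation $\partial(x,y)=i$, so that $A=A_1$ is the adjacency matrix. The real
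span $M$ of $A_0,\dots,A_d$ is the \emph{Bose--Mesner algebra}. It has
dimension $d+1$, contains the identity $I$ and the all-ones matrix $J$, and
is closed under both the matrix product and the entrywise product $\circ$.
Its members are symmetric and have constant diagonal. The \emph{primitive
idempotents} $E_0=|X|^{-1}J,E_1,\dots,E_d$ form a basis of $M$, and
\[
E_iE_j=\delta_{ij}E_i,\qquad I=\sum_{i=0}^dE_i,\qquad
A=\sum_{i=0}^d\theta_iE_i,
\]
where $\theta_0,\dots,\theta_d$ are distinct. We call $\Ga$
\emph{$Q$-polynomial} if the primitive idempotents can be ordered so that
each $E_i$ is obtained by applying a polynomial of degree $i$ to every entry
of $E_1$.

In a primitive strongly regular graph, every second subconstituent is
connected (see \cite{BH,GGHR}). Cioab\u{a} and Koolen \cite{CK} used
eigenvalues to extend this fact to complements of suitable balls in
distance-regular graphs, and they asked how large the ball may be.

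\begin{problem}[Cioab\u{a}--Koolen \cite{CK}]\label{prob}
In a primitive distance-regular graph of diameter $d\geq3$, does
$\Ga_{d-1}(\gamma)\cup\Ga_d(\gamma)$ always induce a connected subgraph?
\end{problem}

They answered yes for $d=3$ and $d=4$. For $Q$-polynomial graphs, primitive
or not, the answer is yes for every $d\geq 3$.

\begin{theorem}[Cioab\u{a}--Koolen--Terwilliger \cite{CKT}]\label{main}
If $\gamma$ is a vertex of a $Q$-polynomial distance-regular graph $\Ga$ with
diameter $d\geq3$, then $\Ga_{d-1}(\gamma)\cup\Ga_d(\gamma)$ induces a
connected subgraph of $\Ga$.
\end{theorem}

The only earlier proof that we know is the one in \cite{CKT}. It forms the
union of the geodesics from $\gamma$ to one component, chooses a boundary
vertex of that union as far from $\gamma$ as possible, and locates two pairs
of vertices at distance $3$ near it. Terwilliger's balanced set condition
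\cite{T87,T95}, applied to both pairs, then yields a contradiction.

The purpose of this note is to give a simpler proof, which needs neither the
balanced set condition nor the extremal configuration. We intersect a
component with $\Ga_d(\gamma)$ and take the characteristic vector $v$ of the
intersection. The dual adjacency matrix preserves the span of $v,Av,A^2v$.
Since a quadratic can be fitted through three points, it then preserves all
of $Mv$, and counting dimensions shows that $v$ is constant on
$\Ga_d(\gamma)$. Nothing is assumed beyond the facts in the first two
paragraphs above.

The setting of the argument is that of Terwilliger's subconstituent algebra
\cite{T92}. The dual adjacency matrix comes from there, and our last step
identifies $Mv$ with what is called the primary module. Other subspaces of
the form $Mv$ are studied in \cite{TW}, for example. The interpolation
identity \eqref{interp} below may be viewed as a coefficient-free substitute
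for one of Terwilliger's tridiagonal relations (see
\cite[Section 15]{Tsurvey}). The observation that a component inherits the
intersection numbers of $\Ga$ also underlies the eigenvalue argument of
\cite{CK}.

\section{Proof of the main result}

Fix a vertex $\gamma$ and an ordering $E_0,\dots,E_d$ as in the definition
of the $Q$-polynomial property. Write
\[
E=E_1=|X|^{-1}\sum_{h=0}^d\theta_h^*A_h .
\]
The \emph{dual adjacency matrix} $A^*$ is the diagonal matrix with
$A^*_{xx}=|X|E_{\gamma x}$. Thus $A^*$ multiplies every vector supported on
$\Ga_h(\gamma)$ by $\theta_h^*$.

We need two standard facts (see \cite{T92}; the second goes back to Cameron,
Goethals and Seidel \cite{CGS}). Their usual proofs are included to keep the
note self-contained.

\begin{lemma}\label{basic}
{\rm (i)} The numbers $\theta_0^*,\dots,\theta_d^*$ are distinct.
{\rm (ii)} If $|i-j|>1$, then $E_iA^*E_j=0$.
\end{lemma}

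\begin{proof}
(i) Like every member of $M$, the matrix $A_h$ is an entrywise polynomial in
$E$. That polynomial takes the value $1$ at $\theta^*_h/|X|$ and the value
$0$ at $\theta^*_\ell/|X|$ for $\ell\neq h$.

(ii) After transposing we may assume $i>j+1$. The matrix $E\circ E_j$ is an
entrywise polynomial of degree $j+1$ in $E$, so it lies in the span of
$E_0,\dots,E_{j+1}$. Hence
\[
\tr\bigl(E(E_i\circ E_j)\bigr)=\tr\bigl(E_i(E\circ E_j)\bigr)=0,
\]
each trace being the sum of the entries of $E\circ E_i\circ E_j$. So
$E(E_i\circ E_j)E$ is a member of $M$ with trace zero, and its diagonal
vanishes. The sum of the squares of the entries of $E_iA^*E_j$ is therefore
\[
\tr(E_iA^*E_jA^*)=|X|^2\bigl(E(E_i\circ E_j)E\bigr)_{\gamma\gamma}=0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the subgraph induced on $\Ga_{d-1}(\gamma)\cup\Ga_d(\gamma)$, choose a
component $C$ that meets $\Ga_d(\gamma)$. Let $v,w\in\mathbb{R}^X$ be the
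characteristic vectors of $C\cap\Ga_d(\gamma)$ and
$C\cap\Ga_{d-1}(\gamma)$, respectively. No edge of this subgraph leaves $C$,
so counting neighbors gives
\begin{equation}\label{count}
Av=a_dv+b_{d-1}w,\qquad Aw=c_dv+a_{d-1}w+u,
\end{equation}
where $u$ is some vector supported on $\Ga_{d-2}(\gamma)$. As
$b_{d-1}\neq0$, the space $U=\Span\{v,Av,A^2v\}$ equals $\Span\{v,w,u\}$.
Each of $v,w,u$ is supported on a single subconstituent, and so
$A^*U\subseteq U$.

We claim that $A^*$ also preserves $Mv=\{Bv:B\in M\}$. Let
$B=\sum_j\beta_jE_j\in M$. For each $i$, choose a polynomial $f_i$ of degree
at most $2$ with $f_i(\theta_j)=\beta_j$ for the at most three indices $j$
satisfying $|i-j|\leq1$. Then $B-f_i(A)$ is a linear combination of the $E_j$
with $|i-j|>1$, so $E_iA^*B=E_iA^*f_i(A)$ by Lemma \ref{basic}(ii). Summing
over $i$ gives
\begin{equation}\label{interp}
A^*B=\sum_{i=0}^dE_iA^*f_i(A).
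\end{equation}
Now $A^*f_i(A)v\in A^*U\subseteq U\subseteq Mv$, and each $E_i$ preserves
$Mv$. Hence $A^*Bv\in Mv$, as claimed.

The all-ones vector $\mathbf{1}$ is a multiple of $Jv$, so it lies in $Mv$.
By the claim, so does $g(A^*)\mathbf{1}$ for every polynomial $g$. This
vector takes the value $g(\theta_h^*)$ on $\Ga_h(\gamma)$, so by Lemma
\ref{basic}(i) the space $Mv$ contains the characteristic vectors of
$\Ga_0(\gamma),\dots,\Ga_d(\gamma)$. These $d+1$ independent vectors span
$Mv$, because $\dim Mv\leq\dim M=d+1$. In particular $v$ is constant on
$\Ga_d(\gamma)$, which means that $\Ga_d(\gamma)\subseteq C$. Every vertex of
$\Ga_{d-1}(\gamma)$ has a neighbor in $\Ga_d(\gamma)$, so
$C=\Ga_{d-1}(\gamma)\cup\Ga_d(\gamma)$.
\end{proof}

The proof explains why two subconstituents appear in the theorem. Lemma
\ref{basic}(ii) leaves three values to be interpolated, so we must control
$v$, $Av$ and $A^2v$, and \eqref{count} does exactly this. A component of
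$\Ga_d(\gamma)$ alone gives the same control over $v$ and $Av$ only. That
cannot suffice, since the Odd graphs of diameter $d\geq3$ are $Q$-polynomial
and their last subconstituents are disconnected \cite[Lemma 2.2]{CKT}.
Finally, our argument depends on Lemma \ref{basic}, and so it does not
address Problem \ref{prob} for graphs that are not $Q$-polynomial.

\end{document}
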